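\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem*{assumpA}{Assumption A}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Gt}{\widetilde G}
\newcommand{\xt}{\widetilde x}
\newcommand{\ft}{\mathfrak t}
\newcommand{\LG}{\operatorname{LG}}

\begin{document}
\title{Hamiltonian GKM manifolds with minimal Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Hamiltonian torus action with $n+1$ fixed points on a compact connected symplectic manifold $M$ of dimension $2n$. Assume that no three fixed points have collinear moment images; equivalently, $M$ is a GKM manifold with the Betti numbers of $\CP^n$. We classify these actions in all dimensions and for tori of all ranks. The weights, the integral cohomology ring and the total Chern class are those of $\CP^n$, of a quadric of odd complex dimension, or of one of two $10$-dimensional manifolds: a coadjoint orbit of $G_2$, and a hyperplane section of the Lagrangian Grassmannian $\LG(3,6)$. If $M$ is K\"ahler and the action is holomorphic, then $M$ is equivariantly biholomorphic and equivariantly symplectomorphic to the corresponding model.
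\end{abstract}

\maketitle

\section{Introduction}

Let a compact torus $T$ act on a compact connected symplectic manifold $(M,\omega)$ of dimension $2n$, with moment map $\phi\colon M\to\ft^*$. The powers of $[\omega]$ are nonzero, so $b_{2i}(M)\geq1$ for $0\leq i\leq n$, and there are at least $n+1$ fixed points. The even Betti numbers are called \emph{minimal} if they all equal $1$.

Tolman \cite{T} proposed the study of the minimal case as a symplectic analogue of Petrie's conjecture. She asked whether such a manifold has the integral cohomology groups of $\CP^n$, and whether its cohomology ring determines its total Chern class. Behind these questions lies the problem of listing all such manifolds. For circle actions, the possible rings and Chern classes are known in dimension $6$ \cite{T,M}, and in dimension $8$ when the fixed points are isolated \cite{GS,JT}. A special case in dimension $10$ is treated in \cite{L3}. In arbitrary dimension, they are known when there are two fixed components \cite{LT}, and when there are $n+1$ fixed points and $c_1(M)$ is divisible by $n$ or $n+1$ \cite{Ha,L2}. Li \cite{L1} identified the K\"ahler manifolds with three fixed components and isolated extrema. She first computed $c_1(M)$ from the fixed point data, then applied the theorem of Kobayashi and Ochiai, and she proposed extending this method to more general fixed sets.

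A basic class of torus actions is that of \emph{GKM manifolds} \cite{GKM,GZ}: the fixed points are isolated, and the weights at each of them are pairwise linearly independent. It contains all toric manifolds and all coadjoint orbits, with the action of a maximal torus. Morton \cite{Mo} classified the fixed point data of GKM manifolds with minimal Betti numbers when the torus is large, or under restrictions on the invariant submanifolds. Holmes \cite{Ho} recently used Gromov--Witten theory to treat GKM manifolds of pseudoindex $n+1$ or $n$.

We give the complete classification for GKM manifolds, with no condition on the dimension, on the rank of the torus, or on $c_1(M)$. By Lemma~\ref{graph}, the following assumption says exactly that $M$ is a GKM manifold with minimal even Betti numbers.

\begin{assumpA}
The manifold $(M,\omega)$ is a compact connected Hamiltonian $T$-manifold of dimension $2n\geq4$ with exactly $n+1$ fixed points. No line in $\ft^*$ contains the moment images of three fixed points.
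\end{assumpA}

Under this assumption $H^2(M;\Z)\cong\Z$, and we always scale $\omega$ so that $x=[\omega]$ is a generator. We identify the fixed points with their moment images, and write $A\subset\ft^*$ for this set. Any two points $a,b\in A$ are joined by an invariant sphere. If $d_{ab}$ is its area, then the weights at $a$ are
\begin{equation}\label{weights}
w_{ab}=\frac{b-a}{d_{ab}},\qquad b\in A\setminus\{a\}.
\end{equation}
Here are four examples. In each of them we call the torus $T'$.

\begin{example}\label{exP}
Let the maximal torus of $PU(n+1)$ act on $\CP^n$. Then $A$ is the vertex set of a simplex, and all $d_{ab}$ equal $1$. We have $c_1=(n+1)x$ and $\int x^n=1$.
\end{example}

\begin{example}\label{exQ}
For odd $n\geq3$, let the maximal torus of $SO(n+2)$ act on the quadric $\Gt_2(\R^{n+2})\subset\CP^{n+1}$. Then $A=\{\pm u_1,\dots,\pm u_{(n+1)/2}\}$, where the $u_j$ are a basis of the character lattice. We have $d_{ab}=2$ if $b=-a$, and $d_{ab}=1$ otherwise. Moreover $c_1=nx$ and $\int x^n=2$.
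\end{example}

\begin{example}\label{exG}
Let $X_{18}$ be the coadjoint orbit of $G_2$ through a long root, with the action of the maximal torus. It has dimension $10$, and $A$ is the hexagon of long roots. The sides, the short diagonals and the long diagonals have $d_{ab}=1,3,2$ respectively. We have $c_1=3x$ and $\int x^5=18$.
\end{example}

\begin{example}\label{exL}
Let $\LG(3,6)$ be the manifold of complex Lagrangian subspaces of $\C^3\oplus(\C^3)^*$. Let $T'$ be the maximal torus of $SU(3)$, with characters $\epsilon_1+\epsilon_2+\epsilon_3=0$. The fixed points are the eight coordinate Lagrangians, indexed by $s\in\{\pm\}^3$. The point $s$ has moment image $\sum s_i\epsilon_i$ and weights $-s_i\epsilon_i-s_j\epsilon_j$, $i\leq j$. Let $z_s$ be the corresponding Pl\"ucker coordinate. The hyperplane section
$$X_{16}=\{z_{+++}=z_{---}\}\subset\LG(3,6)$$
is invariant. It contains six fixed points, whose images $\pm2\epsilon_i$ form a hexagon.

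In the chart of symmetric matrices at $s=(+,+,-)$, the function $z_{+++}$ is a diagonal entry and $z_{---}$ is a $2\times2$ minor. So $X_{16}$ is smooth at this point, whose image is $-2\epsilon_3$, and the weights there are
$$-2\epsilon_1,\quad-2\epsilon_2,\quad\epsilon_3-\epsilon_1,\quad\epsilon_3-\epsilon_2,\quad\epsilon_3 .$$
The other five points are similar. A nonempty singular locus would contain a fixed point, so $X_{16}$ is smooth, of dimension $10$. The sides, the short diagonals and the long diagonals have $d_{ab}=1,2,4$ respectively. We have $c_1=3x$ and $\int x^5=16$.
\end{example}

The variety $X_{16}$ is well known in algebraic geometry \cite{Mu,IR,R}. It is absent from the list in \cite{L2} of Hamiltonian manifolds with $n+1$ fixed points.

By a \emph{model} we mean one of these four manifolds, with $T$ acting through a homomorphism $T\to T'$.

\begin{theorem}\label{data}
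Under Assumption A, there are a model $M'$ and a bijection $M^T\to(M')^T$ which preserves the weights. It induces a ring isomorphism $H^*(M';\Z)\cong H^*(M;\Z)$ which takes $c(M')$ to $c(M)$.
\end{theorem}

The four models are distinguished by $\int x^n$. So we obtain a positive answer to Tolman's questions for GKM manifolds, in a stronger form.

\begin{corollary}
Under Assumption A, the integers $n$ and $\int_Mx^n$ determine the integral cohomology ring and the total Chern class. These are the ones of $\CP^n$ if $n$ is even. They are the ones of $\CP^n$ or $\Gt_2(\R^{n+2})$ if $n\neq5$, or if $\dim\phi(M)\geq3$.
\end{corollary}

In the K\"ahler case we identify the manifold itself.

\begin{theorem}\label{biho}
Suppose that Assumption A holds, that $\omega$ is K\"ahler, and that the action is holomorphic. Then $M$ is $T$-equivariantly biholomorphic to a model.
\end{theorem}

\begin{theorem}\label{symp}
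Under the hypotheses of Theorem~\ref{biho}, $M$ is $T$-equivariantly symplectomorphic to a model.
\end{theorem}

To prove Theorem~\ref{data} we pass to a generic two-dimensional subtorus, so that $A$ is a finite set in the plane. We rotate a linear function and follow the pairs with $d_{ab}>1$. Rotating a direction in this way is a classical device of discrete geometry \cite{Lo,GP}. The main difficulty is that many fixed points may lie inside the moment polygon, as they do for $\CP^n$ and for quadrics. Section~\ref{sec.polygon} shows that in every other case the fixed points near the boundary are vertices. Section~\ref{sec.data} shows that the polygon is then affinely regular. Since it is also a lattice polygon, it has to be a hexagon. Theorems~\ref{biho} and \ref{symp} follow by the method of \cite{L1}, with Mukai's classification added to the theorem of Kobayashi and Ochiai.

We do not settle the problem for actions which are not GKM, and in particular not for circle actions. There the list is longer, since it contains the threefolds $V_5$ and $V_{22}$ \cite{T,M}.

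\section{Some preliminary results}

Let $\Lambda\subset\ft^*$ be the character lattice. Our signs are such that the weights at a fixed point are directed into the moment polytope. We use the following standard form of Morse theory.

\begin{theorem}[\cite{K,TW}]\label{kirwan}
Let $Y$ be a compact Hamiltonian $T$-manifold with isolated fixed points. Let $\nu$ be a linear function on $\ft^*$ which vanishes on no weight. For each fixed point $b$ there is a homogeneous class $\alpha_b\in H^*_T(Y;\Z)$ such that
\begin{enumerate}
\item $\alpha_b|_b$ is the product of the weights $w$ at $b$ with $\nu(w)>0$;
\item $\alpha_b|_c=0$ for each fixed point $c\neq b$ with $\nu(\phi(c))\geq\nu(\phi(b))$.
\end{enumerate}
These classes form a basis of $H^*_T(Y;\Z)$ over $H^*(BT;\Z)$, and their images form a basis of $H^*(Y;\Z)$. Restriction to the fixed points is injective on $H_T^*(Y;\Z)$.
\end{theorem}

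We also use two facts about an invariant sphere which joins $a$ to $b$ and has weight $w$ at $a$; see \cite{GZ}. First, $\alpha|_a-\alpha|_b$ is divisible by $w$ for every equivariant class $\alpha$. Second, the tangent bundle splits along the sphere into equivariant line bundles, so
\begin{equation}\label{congr}
\text{the weights at $a$ and at $b$ form the same multiset in $\Lambda/\Z w$.}
\end{equation}

\subsection{The weights and the cohomology ring}

\begin{lemma}\label{graph}
For $n\geq2$, Assumption A holds if and only if $M$ is a GKM manifold with minimal even Betti numbers. In that case any two fixed points are joined by an invariant sphere, and the weights are given by \eqref{weights}.
\end{lemma}

\begin{proof}
When the fixed points are isolated, their number is the sum of the even Betti numbers. Let $w$ be a weight at $a$, and let $Y$ be the component through $a$ of the fixed set of the identity component of $\ker w$. Then $\phi(Y)$ lies on a line, and $Y$ has at least $\frac12\dim Y+1$ fixed points. Under Assumption A, $Y$ is therefore a sphere, and so $M$ is GKM.

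Now suppose that $M$ is GKM with $n+1$ fixed points. The $n$ spheres through $a$ have pairwise independent directions. They therefore end at $n$ different fixed points, no two of which are collinear with $a$. Finally, the moment image of a sphere is its area times its weight.
\end{proof}

From now on Assumption A holds. A linear function $\nu$ on $\ft^*$ is \emph{generic} if it is injective on $A$. The words \emph{above} and \emph{below} refer to the values of $\nu$, and are meant strictly. For generic $\nu$, the class $\alpha_a$ has degree $2s$, where $s$ is the number of points above $a$. In particular $H^{2s}(M;\Z)\cong\Z$ for $0\leq s\leq n$, and the odd cohomology vanishes.

Let $D_s$ be the positive integer such that $x^s$ is $D_s$ times a generator. Translate $\phi$ so that $A\subset\Lambda$, and let $\xt$ be the equivariant extension of $x$ with $\xt|_a=-a$. The next lemma is the torus version of the computation of the ring in \cite{T}.

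\begin{lemma}\label{product}
Let $\nu$ be generic, and let $U$ be the set of points above $a$, with $|U|=s$. Then
$$\prod_{c\in U}d_{ac}=D_s\qquad\text{and}\qquad D_s\,\alpha_a=\prod_{c\in U}(\xt+c).$$
\end{lemma}

\begin{proof}
The class $\prod_{c\in U}(\xt+c)$ vanishes on $U$. It is therefore a combination of $\alpha_a$ and of the $\alpha_b$ with $b$ below $a$. The latter have degree greater than $2s$, so the class is a multiple of $\alpha_a$. Restriction to $a$ shows that the factor is $\prod_{c\in U}d_{ac}$. Passing to ordinary cohomology shows that it is $D_s$.
\end{proof}

Put $m_s=D_{s+1}/D_s$ for $0\leq s\leq n-1$. Then $m_0=1$. We call two points $a,b\in A$ \emph{partners} if $d_{ab}>1$.

\subsection{The case of a two-dimensional torus}

In this subsection $\dim T=2$.

\begin{lemma}\label{level}
If exactly $s$ points of $A$ lie in one of the open half-planes bounded by the line $ab$, then $d_{ab}=m_s$. In particular $m_s=m_{n-1-s}$.
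\end{lemma}

\begin{proof}
Choose $\nu$ constant on the line, with these $s$ points above it. Perturb $\nu$ so that $b$ lies first above and then below $a$, and apply Lemma~\ref{product} both times. Every value of $s$ occurs, as one sees by taking for $a$ a vertex of the moment polygon.
\end{proof}

\begin{lemma}\label{match}
Suppose $a\neq b$, $\nu\neq0$ and $\nu(a)=\nu(b)$. Put $h_c=\nu(c)-\nu(a)$. Then the multisets
$$\{h_c/d_{ac}\mid h_c>0\}\qquad\text{and}\qquad\{h_c/d_{bc}\mid h_c>0\}$$
are equal. If $a$ has a partner above it, then so does $b$, and their highest partners have the same height. The same holds for the lowest partners below them.
\end{lemma}

\begin{proof}
The first claim follows by applying $\nu$ to \eqref{congr}. Write $[h]$ for the basis element corresponding to $h$ in the free abelian group on $\R$. Then
\begin{equation}\label{defect}
\sum_{h_c>0}\big([h_c]-[h_c/d_{ac}]\big)=\sum_{h_c>0}\big([h_c]-[h_c/d_{bc}]\big).
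\end{equation}
Only partners contribute. On each side, the largest number which occurs with nonzero coefficient is the height of the highest partner. For the last claim, replace $\nu$ by $-\nu$.
\end{proof}

The next lemma compares two points at different heights.

\begin{lemma}\label{dominance}
Let $\nu$ be generic, let $a$ be below $b$, and let $U$ be the set of points above $b$. If $c\in U$ is a partner of $b$, then $a$ has a partner in $U$ whose distance from the line $ab$ is at least that of $c$.
\end{lemma}

\begin{proof}
Let $K\subset T$ be the circle which fixes the sphere joining $a$ to $b$, and let $\ell\colon\Lambda\to\Z$ be restriction to $K$. Then $|\ell(c'-a)|=|\ell(c'-b)|$ is proportional to the distance of $c'$ from the line $ab$. Put $h=|\ell(c-b)|$, and let $U_h$ be the set of $c'\in U$ such that $h$ divides $\ell(c'-b)$.

Let $\Z_h\subset K$ be the subgroup of order $h$, and let $Y$ be the component of $M^{\Z_h}$ containing $a$ and $b$. The weights of $Y$ are the weights $w$ with $h\mid\ell(w)$. Those at $b$ which point upwards have the form $w_{bc'}$ with $c'\in U_h$. Since $0<|\ell(w_{bc})|<h$, the weight $w_{bc}$ is not among them. So the class $\alpha_b\in H_T^*(Y;\Z)$ of Theorem~\ref{kirwan} has degree less than $2|U_h|$. Its value at $b$ is not divisible by $w_{ab}$, so $\alpha_b|_a\neq0$.

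Suppose that $a$ has no partner in $U_h$. Then for every $c'\in U_h$ the sphere from $a$ to $c'$ has weight $c'-a$, and so lies in $Y$. Since $\alpha_b|_{c'}=0$, the polynomial $\alpha_b|_a$ is divisible by $|U_h|$ pairwise independent linear forms. This contradicts the bound on its degree. So $a$ has a partner $c'\in U_h$, and $|\ell(c'-b)|\geq h$.
\end{proof}

\section{The moment polygon}\label{sec.polygon}

In this section $\dim T=2$, and some $m_s$ is greater than $1$. Let $r\geq1$ be the least index with $m_r>1$. By Lemma~\ref{level}, $n+1\geq2r+2$. We assume here that
\begin{equation}\label{notmiddle}
n+1>2r+2 .
\end{equation}

We record two consequences. Since $D_s=1$ for $s\leq r$, Lemma~\ref{product} gives:
\begin{equation}\label{clique}
\text{for generic $\nu$, no two of the $r+1$ highest points are partners.}
\end{equation}
Next, $m_r$ and $m_{n-1-r}$ are different factors of $D_n=\prod m_s$, so every $d_{ab}$ is less than $D_n$. As $\prod_{b\neq a}d_{ab}=D_n$, it follows that
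\begin{equation}\label{two}
\text{every point of $A$ has at least two partners.}
\end{equation}

Let $v_i$, $i\in\Z/N$, be the vertices of the moment polygon in cyclic order. The other points of $A$ are \emph{interior points}. For $2\leq s<N$, the \emph{cap} of the chord $v_iv_{i+s}$ is the open half-plane which is bounded by the line $v_iv_{i+s}$ and contains $v_{i+1}$.

\begin{proposition}\label{caps}
Put $p=r+1$. Then $N>2p$, and for $2\leq s\leq2p-1$ the cap of $v_iv_{i+s}$ contains no interior point.
\end{proposition}

We prove this in three steps. List the points other than $v_i$ in angular order as seen from $v_i$, say $c_1=v_{i+1},c_2,\dots,c_n=v_{i-1}$. By Lemma~\ref{level}, $d_{v_ic_j}=m_{j-1}$. Put
$$R_i=\{c_1,\dots,c_r\},\quad v_i^+=c_{r+1},\quad v_i^-=c_{n-r},\quad L_i=\{c_{n-r+1},\dots,c_n\}.$$
Then $v_i^+$ and $v_i^-$ are the first and the last partner of $v_i$ in this list. They are distinct by \eqref{notmiddle}. Let $C_i$ be the open cone of those $\nu$ for which $v_i$ is the unique highest point.

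\begin{lemma}\label{upper}
For $\nu\in C_i$, let $U_i$ be the set of points which lie above all partners of $v_i$. Then $U_i$ does not depend on $\nu\in C_i$, and it contains $\{v_i\}\cup R_i\cup L_i$.
\end{lemma}

\begin{proof}
Let $a$ be a partner of $v_i$, and suppose $\nu(a)=\nu(b)$ for some $\nu\in C_i$ and $b\neq a$. By Lemma~\ref{match}, $b$ has a partner at the height of $v_i$, and this can only be $v_i$. So a partner of $v_i$ and a point which is not a partner keep their relative order throughout $C_i$. This proves the first claim.

Let $b=c_j\in R_i$, and suppose that a partner $a$ of $v_i$ is above $b$ on $C_i$. Starting in $C_i$, rotate $\nu$ so that $c_1,c_2,\dots$ successively reach the height of $v_i$, and stop when $b$ does. The point $a$ stays below $v_i$, so at the end it is below $b$. Hence $\nu(a)=\nu(b)<\nu(v_i)$ at some earlier moment.

At that moment, Lemma~\ref{match} shows that $b$ has a partner which is at least as high as $v_i$. This partner belongs to $\{v_i,c_1,\dots,c_{j-1}\}$. But $\{v_i\}\cup R_i$ is the set of the $r+1$ highest points for a suitable generic $\nu$, and this contradicts \eqref{clique}. So $R_i\subset U_i$. In the same way $L_i\subset U_i$.
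\end{proof}

For $\nu\in C_i$, every point of $U_i$ is above every point outside $U_i$. Note that $U_i\neq A$.

\begin{lemma}\label{exchange}
We have $U_i\setminus U_{i+1}=\{v_{i+1}^-\}$ and $U_{i+1}\setminus U_i=\{v_i^+\}$. The line through these two points is parallel to the side $v_iv_{i+1}$.
\end{lemma}

\begin{proof}
Choose affine coordinates in which $v_i=(0,0)$, $v_{i+1}=(1,0)$, and every other point is $(\xi,\delta)$ with $\delta>0$. Let $\nu_0=-\delta$, which lies in the closures of $C_i$ and $C_{i+1}$.

Read the angular orders backwards. Seen from $v_i$, the points are then ordered by increasing $\xi/\delta$, and the first $r$ of them form $L_i$. Seen from $v_{i+1}$, the point $v_i$ comes first, and the others are ordered by increasing $(\xi-1)/\delta$. In this second order, exactly $r$ points precede $y=v_{i+1}^-$. So one of the $r+1$ points of $L_i\cup\{v_i\}$ does not precede $y$. Call it $z$. Then $z\in L_i\subset U_i$.

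We claim that $y\in U_i$. This is clear if $y=z$. If $\delta_y<\delta_z$, then $y$ is above $z$ for $\nu\in C_i$ near $\nu_0$, so $y\in U_i$. In the remaining case,
$$\frac{\xi_y-1}{\delta_y}<\frac{\xi_z-1}{\delta_z}\qquad\text{and}\qquad\frac1{\delta_y}\leq\frac1{\delta_z}.$$
Adding these gives $\xi_y/\delta_y<\xi_z/\delta_z$. Hence $y\in L_i\subset U_i$, and the claim holds.

As $y$ is a partner of $v_{i+1}$, we get $v_{i+1}^-\in U_i\setminus U_{i+1}$. Symmetrically, $v_i^+\in U_{i+1}\setminus U_i$. Any point of $U_i\setminus U_{i+1}$ is above any point of $U_{i+1}\setminus U_i$ on $C_i$, and below it on $C_{i+1}$. So $\nu_0$ is constant on the union of these two sets. Since no three points are collinear, each set has just one element.
\end{proof}

\begin{lemma}\label{interior}
The points $v_i^\pm$ are vertices, and no $U_i$ contains an interior point.
\end{lemma}

\begin{proof}
Let $i$ run once around $\Z/N$. By Lemma~\ref{exchange}, at each of the $N$ steps exactly one point enters $U_i$ and exactly one leaves. Each vertex lies in some $U_i$. It also lies outside some $U_j$, because it is the lowest point for some generic $\nu$. So each of the $N$ vertices enters at least once and leaves at least once, and this accounts for all the steps. Hence the $v_i^\pm$ are vertices, and an interior point lies either in every $U_i$ or in none.

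Both kinds of interior point cannot occur, since one point cannot be above another for every generic $\nu$. It remains to exclude the case where the set $Z$ of interior points is nonempty and is contained in every $U_i$. In that case no interior point is a partner of a vertex. So all partners of points of $Z$ lie in $Z$, and $|Z|\geq2$.

For a vertex $v$, consider the open convex cone
$$\Theta(v)=\{\nu\mid\nu(v)>\max\nolimits_Z\nu\}.$$
Its two boundary rays are linearly independent, since $v$ is not collinear with two points of $Z$. They define two supporting lines of $Z$ which meet at $v$. So $\Theta(v)$ determines $v$.

Let $v'$ be a partner of $v=v_i$; it is a vertex. For $\nu\in C_i$, the set $Z\subset U_i$ lies below $v$ and above $v'$. So $-\Theta(v')$ meets $\Theta(v)$. Now let $\nu\neq0$ lie on the boundary of $\Theta(v)$, so that $\nu(v)=\nu(z)$ for some $z\in Z$. If $v'$ is below $v$, then by Lemma~\ref{match} the point $z$ has a partner which is at least as low as $v'$, and this partner lies in $Z$. So in any case $\nu(v')\geq\min_Z\nu$, that is, $\nu\notin-\Theta(v')$.

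The connected set $-\Theta(v')$ thus meets $\Theta(v)$ and misses its boundary. Hence $-\Theta(v')\subset\Theta(v)$. Exchanging $v$ and $v'$ gives $\Theta(v')=-\Theta(v)$. Therefore $v$ determines $v'$, which contradicts \eqref{two}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{caps}]
By Lemmas~\ref{upper} and \ref{interior}, the $2p+1$ distinct points of $\{v_i,v_i^+,v_i^-\}\cup R_i\cup L_i$ are vertices. So $N>2p$. The vertices occur in the angular order in their cyclic order, so $v_i^\pm=v_{i\pm p}$.

By Lemma~\ref{exchange}, the chord $v_{i+1-p}v_{i+p}$ is parallel to $v_iv_{i+1}$, and $v_{i+1-p}\in U_i$. For $\nu\in C_i$ near $\nu_0$, every point of $A$ in the cap of this chord is above $v_{i+1-p}$. Such a point lies in $U_i$, and hence is a vertex. This proves the claim for $s=2p-1$. The part of the polygon in the cap of a shorter chord is contained in one of these caps.
\end{proof}

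\section{Proof of Theorem~\ref{data}}\label{sec.data}

We first prove the planar statement. A polygon is \emph{affinely regular} if it is an affine image of a regular polygon.

\begin{proposition}\label{planar}
Suppose that Assumption A holds and $\dim T=2$. Then one of the following is true.
\begin{enumerate}
\item All $d_{ab}$ equal $1$.
\item The set $A$ is symmetric about a point which is not in $A$. We have $d_{ab}=2$ for opposite points, and $d_{ab}=1$ otherwise.
\item The set $A$ is the vertex set of an affinely regular hexagon. The values of $d_{ab}$ on the sides, the short diagonals and the long diagonals are $1,3,2$ or $1,2,4$.
\end{enumerate}
\end{proposition}

\begin{proof}
If every $m_s$ is $1$, then (1) holds. Otherwise let $r$ be the least index with $m_r>1$.

\smallskip\noindent
{\bf Case (1).} Assume $n+1=2r+2$. Then $m=m_r$ is the only $m_s$ greater than $1$. By Lemmas~\ref{product} and \ref{level}, each $a$ has exactly one partner $a'$, and $d_{aa'}=m$. Write $c_1(M)=kx$ with $k\in\Z$. The equivariant first Chern class differs from $k\xt$ by a constant. Restricting it to $a$ gives
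$$\sum_{c\in A}(c-a)-\Big(1-\frac1m\Big)(a'-a)=-ka+\text{constant}.$$
So $a'=\lambda a+\text{constant}$, where $(1-\lambda)(1-1/m)=n+1-k$. The map $a\mapsto a'$ is an involution of $A$ without fixed points, so $\lambda=-1$. Then $2-2/m$ is an integer, and $m=2$. Thus (2) holds.

\smallskip\noindent
{\bf Case (2).} Assume $n+1>2r+2$. We use the notation of Section~\ref{sec.polygon}, so $p=r+1\geq2$ and $N>2p$. Put $\mu_s=m_{s-1}$. Then $\mu_s=1$ for $s<p$, and $\mu_p>1$. By Proposition~\ref{caps} and Lemma~\ref{level},
$$d_{v_iv_{i+s}}=\mu_s\qquad\text{for }1\leq s\leq2p-1 .$$
We say that the chord $v_iv_{i+s}$ has \emph{span} $s$. For $s\equiv s'\pmod2$, we write $s\parallel s'$ if every chord of span $s$ is parallel to the chord of span $s'$ with the same sum of indices.

\smallskip\noindent
\emph{Step 1. If $p\leq l<s\leq2p-1$ and $\mu_l>1$, then $s\parallel2l-s$.}

Let $h_l$ be the height of $v_{i+l}$ over the chord $v_iv_{i+s}$, for $0<l<s$. Let $I$ be the set of $l<s$ with $\mu_l>1$. Then \eqref{defect} reads
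$$\sum_{l\in I}\big([h_l]-[h_l/\mu_l]\big)=\sum_{l\in I}\big([h_{s-l}]-[h_{s-l}/\mu_l]\big).$$
Hence $\max_{l\in I}h_l=\max_{l\in I}h_{s-l}$. Let these maxima be attained at $h_{l'}$ and $h_{s-l''}$, and put $l_1=\min I$. Since $s<2p\leq2l_1$, we have
$$s-l''\leq s-l_1<l_1\leq l'.$$
The vertices with indices $s-l''$ and $l'$ have the same height, so by convexity all vertices between them are higher. This forces $l'=l''=l_1$, and so $h_{l_1}=h_{s-l_1}$. Now cancel the terms indexed by $l_1$, and repeat the argument with $I\setminus\{l_1\}$. We get $h_l=h_{s-l}$ for all $l\in I$, which is the claim.

\smallskip\noindent
\emph{Step 2. We have $\mu_{p+1}>1$.}

Suppose $\mu_{p+1}=1$. The sphere from $v_0$ to $v_{p+1}$ then has weight $w=v_{p+1}-v_0$. By Step 1, $v_p-v_1=\rho w$, and $\rho>0$ by convexity.

Apply \eqref{congr} to the weights at $v_0$ and $v_{p+1}$ which point into the cap. For $1<l<p$, the weights $v_l-v_0$ and $v_l-v_{p+1}$ are congruent modulo $w$. After we remove them, the pairs
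$$\Big\{v_1-v_0,\ \frac{v_p-v_0}{\mu_p}\Big\}\qquad\text{and}\qquad\Big\{v_p-v_{p+1},\ \frac{v_1-v_{p+1}}{\mu_p}\Big\}$$
are congruent modulo $\Z w$. In each pair the heights are $h$ and $h/\mu_p$, with the same $h$. So $v_1-v_0\equiv v_p-v_{p+1}$, which means that $\rho$ is an integer. Hence $\rho\geq1$. The same holds after any shift of the indices.

Fix a Euclidean norm, and put $P(s)=\sum_i|v_{i+s}-v_i|$ for $0\leq s\leq N$. We have shown that $P(p-1)\geq P(p+1)$. On the other hand, for $0<s<N$ the triangle inequality gives
$$|v_{i+s}-v_i|+|v_{i+s+1}-v_{i+1}|>|v_{i+s+1}-v_i|+|v_{i+s}-v_{i+1}|,$$
because the two chords on the left meet. So $P$ is strictly concave. It also satisfies $P(s)=P(N-s)$. Since $2p<N$, this gives $P(p-1)<P(p+1)$, a contradiction.

\smallskip\noindent
\emph{Step 3. We have $1\parallel3$ and $2\parallel4$.}

Apply Step 1 with $l=p$ and, using Step 2, with $l=p+1$. This gives
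$$p+t\parallel p-t\quad(1\leq t\leq p-1),\qquad p+t\parallel p+2-t\quad(2\leq t\leq p-1).$$
So $p-t\parallel p+2-t$ for $1\leq t\leq p-1$. Taking $t=p-1$ gives $1\parallel3$. If $p\geq3$, taking $t=p-2$ gives $2\parallel4$.

Now let $p=2$, so that $N\geq5$. We claim that the cap of $v_{-2}v_2$ contains no interior point. Choose affine coordinates $(\xi,\eta)$ with
$$v_0=(0,0),\qquad v_{-1}=(1,0),\qquad v_1=(0,1).$$
Since $1\parallel3$, we have $v_{-2}=(\alpha,1)$ and $v_2=(1,\beta)$. The chords $v_{-2}v_1$ and $v_{-1}v_2$ cross, so $\alpha,\beta>1$. By symmetry we may assume $\alpha\geq\beta$.

Suppose that the cap contains an interior point. By Proposition~\ref{caps}, any such point has $\xi>1$ and $\eta>1$. The first four points in angular order from $v_{-2}$ are therefore $v_{-1},v_0,v_1$ and an interior point $z$ of this kind. The line $v_{-2}z$ is the zero set of
$$h=\sigma(\alpha-\xi)+1-\eta,\qquad\text{where }\ 0<\sigma<\frac{\beta-1}{\alpha-1}\leq1 .$$
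The only points of $A$ with $h>0$ are $v_0$, $v_{-1}$ and $v_1$, and
$$h(v_0)=\sigma\alpha+1,\qquad h(v_{-1})=\sigma\alpha+1-\sigma,\qquad h(v_1)=\sigma\alpha .$$
Thus
$$h(v_0)>h(v_{-1})>\max\{h(v_0)/2,\ h(v_1)\}.$$
The weight of $v_{-2}$ towards $v_{-1}$ has height $h(v_{-1})$. By Lemma~\ref{match}, some weight at $z$ has this height too. By the inequalities above, it can only be the weight towards $v_{-1}$, and then $d_{zv_{-1}}=1$.

Now apply Lemma~\ref{dominance} with $a=z$, $b=v_1$, $U=\{v_0,v_{-1}\}$ and $c=v_{-1}$. The line $v_1z$ has equation $\eta=1+\tau\xi$ with $\tau>0$, so $v_{-1}$ is farther from it than $v_0$ is. The lemma then says that $v_{-1}$ is a partner of $z$. This contradiction proves the claim.

So the cap of any chord of span $4$ contains exactly three points of $A$, which are vertices. If their heights are $h_1,h_2,h_3$, then Lemma~\ref{match} gives
$$\{h_1,\ h_2/\mu_2,\ h_3/\mu_3\}=\{h_1/\mu_3,\ h_2/\mu_2,\ h_3\}.$$
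Since $\mu_3>1$ by Step 2, we get $h_1=h_3$. Thus $2\parallel4$ in this case too.

\smallskip\noindent
\emph{Step 4. The set $A$ is an affinely regular hexagon.}

Put $e_i=v_{i+1}-v_i\in\Lambda$. Since $1\parallel3$, we have $e_{i-1}+e_{i+1}=\kappa_ie_i$ for some numbers $\kappa_i$. Then
$$e_{i-1}+e_i+e_{i+1}+e_{i+2}=\kappa_ie_i+\kappa_{i+1}e_{i+1}.$$
Since $2\parallel4$, this vector is parallel to $e_i+e_{i+1}$. So all the $\kappa_i$ are equal. Consequently, the linear map which sends $(e_0,e_1)$ to $(e_1,e_2)$ sends every $e_i$ to $e_{i+1}$. It has order $N$, and it is defined over the rationals.

An element of finite order in $GL_2(\mathbb Q)$ has order $1,2,3,4$ or $6$. As $N>2p\geq4$, we get $N=6$ and $p=2$, and the hexagon is affinely regular. Both sides of a long diagonal are caps of chords of span $3$. So by Proposition~\ref{caps} there are no interior points.

\smallskip\noindent
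\emph{Step 5. We have $(\mu_2,\mu_3)=(3,2)$ or $(2,4)$.}

Recall that $\mu_2,\mu_3>1$. Choose coordinates in which $v_0,\dots,v_5$ are
$$(-\tfrac12,0),\quad(\tfrac12,0),\quad(1,1),\quad(\tfrac12,2),\quad(-\tfrac12,2),\quad(-1,1).$$
The weights at $v_0$ other than $w=(1,0)$ are
$$\Big(\frac3{2\mu_2},\frac1{\mu_2}\Big),\qquad\Big(\frac1{\mu_3},\frac2{\mu_3}\Big),\qquad\Big(0,\frac2{\mu_2}\Big),\qquad\Big(-\frac12,1\Big).$$
The weights at $v_1$ are their reflections in the vertical axis. By \eqref{congr}, the second weight is congruent modulo $\Z w$ to one of these reflections.

If it is congruent to the reflection of the first weight, then $\mu_3=2\mu_2$ and $2/\mu_2\in\Z$, so $(\mu_2,\mu_3)=(2,4)$. It cannot be congruent to the reflection of the third, since $1/\mu_3\notin\Z$. The other two possibilities both give $\mu_3=2$. In that case the first weight is the only one of height $1/\mu_2$, so it is congruent to its own reflection. Hence $3/\mu_2\in\Z$, and $\mu_2=3$. Thus (3) holds.
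\end{proof}

\begin{proof}[Proof of Theorem~\ref{data}]
A generic two-dimensional subtorus of $T$ also satisfies Assumption A. It has the same fixed points and the same numbers $d_{ab}$. These numbers determine which case of Proposition~\ref{planar} occurs. They also determine the pairs of opposite points in case (2), and the cyclic order in case (3).

Central symmetry and affine regularity are linear relations among the points of $A$. They hold after restriction to every generic two-dimensional subtorus, so they hold in $\ft^*$. Thus the conclusion of Proposition~\ref{planar} is valid for $T$ itself.

Let $M'$ be the corresponding manifold among Examples~\ref{exP}--\ref{exL}, and let $A'$ be the image of its fixed set. There is an affine map which takes $A'$ bijectively to $A$ and preserves the numbers $d_{ab}$. By \eqref{weights}, its linear part takes the weights of $M'$ to those of $M$. In each example, the weights at a fixed point generate the character lattice of $T'$. So the linear part is induced by a homomorphism $T\to T'$. This makes $M'$ a model with the same weights as $M$.

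By Theorem~\ref{kirwan} and Lemma~\ref{product}, the image of $H_T^*(M;\Z)$ in $H^*_T(M^T;\Z)$ is determined by $A$ and the $d_{ab}$. So are the restrictions of the equivariant Chern classes. The equivariant cohomology rings of $M$ and $M'$ are therefore isomorphic, compatibly with the Chern classes. Dividing by the ideal generated by $H^2(BT;\Z)$ completes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{biho} and \ref{symp}}

We need the following results on Fano manifolds. Parts (1) and (2) are due to Kobayashi and Ochiai \cite{KO}. Part (3) is part of Mukai's classification \cite{Mu}, whose extra hypothesis was removed by Mella \cite{Me}.

\begin{theorem}\label{fano}
Let $M$ be a compact K\"ahler manifold of complex dimension $n$, and let $x$ be a K\"ahler class which generates $H^2(M;\Z)\cong\Z$.
\begin{enumerate}
\item If $c_1(M)=(n+1)x$, then $M$ is biholomorphic to $\CP^n$.
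\item If $c_1(M)=nx$, then $M$ is biholomorphic to a smooth quadric.
\item Suppose $n=5$ and $c_1(M)=3x$. If $\int x^5=18$, then $M$ is biholomorphic to $X_{18}$. If $\int x^5=16$, then $M$ is biholomorphic to a smooth hyperplane section of $\LG(3,6)$.
\end{enumerate}
\end{theorem}

The smooth hyperplane sections of $\LG(3,6)$ form a single orbit of $Sp(6,\C)$ \cite{IR}. So they are all biholomorphic to $X_{16}$.

\begin{proof}[Proof of Theorem~\ref{biho}]
By Theorems~\ref{data} and \ref{fano}, $M$ is biholomorphic to one of the four manifolds $M'$. The automorphism group of $M'$ is a linear algebraic group, so its maximal compact tori are conjugate. It therefore suffices to show that $T'$ is a maximal compact torus of this group.

This is standard for $\CP^n$ and for the quadric. Let $M'$ be $X_{18}$ or $X_{16}$, and let $T''\supset T'$ be a compact torus of automorphisms. It preserves a K\"ahler form in the class $x$, and its action is Hamiltonian because $M'$ is simply connected. It has the same six fixed points as $T'$. No three of their moment images are collinear, since this already holds for $T'$. By Theorem~\ref{data}, the weights of $T''$ span a plane. As the action is effective, $\dim T''=2$, and so $T''=T'$.
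\end{proof}

\begin{proof}[Proof of Theorem~\ref{symp}]
We follow \cite[Section 5]{L1}. Let $f\colon M\to M'$ be the equivariant biholomorphism of Theorem~\ref{biho}, and let $\omega'$ be the K\"ahler form of the model. Then $\omega$ and $f^*\omega'$ are invariant K\"ahler forms for the same complex structure, and both represent $x$. The segment between them consists of invariant K\"ahler forms in the class $x$. Moser's argument, carried out with invariant primitives, gives an equivariant diffeomorphism $\Phi$ of $M$ with $\Phi^*f^*\omega'=\omega$.
\end{proof}

\begin{thebibliography}{GKM}

\bibitem[GS]{GS} L. Godinho and S. Sabatini, \emph{New tools for classifying Hamiltonian circle actions with isolated fixed points}, Found. Comput. Math. 14 (2014), 791--860.

\bibitem[GP]{GP} J. E. Goodman and R. Pollack, \emph{On the combinatorial classification of nondegenerate configurations in the plane}, J. Combin. Theory Ser. A 29 (1980), 220--235.

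\bibitem[GKM]{GKM} M. Goresky, R. Kottwitz and R. MacPherson, \emph{Equivariant cohomology, Koszul duality, and the localization theorem}, Invent. Math. 131 (1998), 25--83.

\bibitem[GZ]{GZ} V. Guillemin and C. Zara, \emph{1-skeleta, Betti numbers, and equivariant cohomology}, Duke Math. J. 107 (2001), 283--349.

\bibitem[Ha]{Ha} A. Hattori, \emph{$S^1$-actions on unitary manifolds and quasi-ample line bundles}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 31 (1985), 433--486.

\bibitem[Ho]{Ho} D. Holmes, \emph{Hamiltonian GKM spaces via Gromov--Witten theory}, arXiv:2611.14020.

\bibitem[IR]{IR} A. Iliev and K. Ranestad, \emph{Geometry of the Lagrangian Grassmannian $\LG(3,6)$ with applications to Brill--Noether loci}, Michigan Math. J. 53 (2005), 383--417.

\bibitem[JT]{JT} D. Jang and S. Tolman, \emph{Hamiltonian circle actions on eight-dimensional manifolds with minimal fixed sets}, Transform. Groups 22 (2017), 353--359.

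\bibitem[K]{K} F. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton University Press, 1984.

\bibitem[KO]{KO} S. Kobayashi and T. Ochiai, \emph{Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. 13 (1973), 31--47.

\bibitem[L1]{L1} H. Li, \emph{Certain circle actions on K\"ahler manifolds}, arXiv:1211.0920.

\bibitem[L2]{L2} H. Li, \emph{Hamiltonian circle actions with minimal isolated fixed points}, arXiv:1407.1948.

\bibitem[L3]{L3} H. Li, \emph{Hamiltonian $S^1$-manifolds which are like a coadjoint orbit of $G_2$}, arXiv:2403.01825.

\bibitem[LT]{LT} H. Li and S. Tolman, \emph{Hamiltonian circle actions with minimal fixed sets}, arXiv:0905.4049.

\bibitem[Lo]{Lo} L. Lov\'asz, \emph{On the number of halving lines}, Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. 14 (1971), 107--108.

\bibitem[M]{M} D. McDuff, \emph{Some $6$-dimensional Hamiltonian $S^1$-manifolds}, J. Topol. 2 (2009), 589--623.

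\bibitem[Me]{Me} M. Mella, \emph{Existence of good divisors on Mukai varieties}, J. Algebraic Geom. 8 (1999), 197--206.

\bibitem[Mo]{Mo} D. Morton, \emph{GKM manifolds with low Betti numbers}, Ph.D. thesis, University of Illinois at Urbana--Champaign, 2011.

\bibitem[Mu]{Mu} S. Mukai, \emph{Biregular classification of Fano $3$-folds and Fano manifolds of coindex $3$}, Proc. Nat. Acad. Sci. U.S.A. 86 (1989), 3000--3002.

\bibitem[R]{R} A. Ruzzi, \emph{Geometrical description of smooth projective symmetric varieties with Picard number one}, arXiv:0812.2096.

\bibitem[T]{T} S. Tolman, \emph{On a symplectic generalization of Petrie's conjecture}, Trans. Amer. Math. Soc. 362 (2010), 3963--3996.

\bibitem[TW]{TW} S. Tolman and J. Weitsman, \emph{The cohomology rings of symplectic quotients}, Comm. Anal. Geom. 11 (2003), 751--773.

\end{thebibliography}

\end{document}
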